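\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Ortho}{\operatorname{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spherical curvature lines via a third order equation]{Lie applicable surfaces with spherical curvature lines via a third order equation}
\author{Claude}
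\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cho, Pember and Szewieczek that characterises the Lie applicable surfaces among those with a family of spherical curvature lines: either the second family is spherical too, or the surface is a suitable evolution of a constrained elastic curve. We express Lie applicability of the surface and constrained elasticity of the curve by the same linear ordinary differential equation of third order. The two alternatives arise according to whether the surface supplies two or three independent solutions. The Euler--Lagrange equation of the curve then follows from the classical fact that these solutions are spanned by products of solutions of a second order equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Surfaces with spherical curvature lines were a favourite subject of nineteenth century geometry. Blaschke \cite{B1929} placed them in Lie sphere geometry, where he saw that the curves of a spherical family are all equivalent to one another. Lie sphere geometry is also the home of Demoulin's $\Omega$- and $\Omega_0$-surfaces \cite{D1911}. Together these make up the Lie applicable surfaces \cite{MN2006}, a class containing the isothermic, Guichard and linear Weingarten surfaces. Clarke \cite{C2012} and Pember \cite{P2020} described this class by the existence of a closed $1$-form.

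Ferapontov \cite{F2002} showed that two spherical families force a surface to be Lie applicable. The case of one family was settled by Cho, Pember and Szewieczek \cite[Theorems 6.3 and 6.4]{CPS}.\footnote{Statement numbers refer to the arXiv version of \cite{CPS}.} Their answer involves constrained elastic curves, the critical points of bending energy for fixed length and enclosed area \cite{BPP2008,H2014}. Since then, Bobenko, Hoffmann and Sageman-Furnas \cite{BHS} have made these curves explicit for isothermic surfaces with planar curvature lines, and discrete counterparts have been developed in \cite{HS,HSS}.

To our knowledge, the proof in \cite{CPS} is the only one of the general theorem. For the surface it uses the Lie cyclide splitting, Blaschke's osculating complexes and bundles, Moutard lifts of isothermic sphere congruences, and a structure result from \cite{P2020}. For the curve it uses a series of lemmas on a pencil of metrics on the space of conserved quantities, first to recognise an arclength polarisation and then to bound the dimension of that space.

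\subsection{Objectives}
Our aim is to prove the same theorem, under the same hypotheses, without this apparatus. The idea is to use the osculating circle $c$ of one curvature line and its derivatives $c',c''$ as a frame, with no normalisation. We will:
\begin{itemize}
\item show that a linear conserved quantity of the curve is a constant vector $w$ for which the function $(c,w)$ solves a third order equation $P\phi=0$,
\item deduce that the curve is constrained elastic precisely when the square of its curvature is a linear function of its osculating circle, and
\item show that the surface is Lie applicable precisely when one function $\Phi(u,v)$ solves such an equation in $u$, and obtain the theorem by counting solutions.
\end{itemize}
The only outside result that the proofs use is existence and uniqueness for linear ordinary differential equations.

Several ideas are taken from \cite{CPS}: the evolution map, the passage from closed forms to conserved quantities together with the resulting split by dimension, the choice of a point sphere complex orthogonal to one contact element, and the vector $\fr$ of Subsection~\ref{subsec:elastic}. The operator $P$ is classical. Its kernel was described by Appell \cite{A1880}, its relation to conics can be found in \cite{W1906}, and it occurs in the Gauss--Codazzi equations of Lie sphere geometry \cite{F2002}. What we add is the reduction of both the curve problem and the surface problem to $P$, and the normal forms that result.

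\subsection{Structure of the paper}
Section~\ref{sec:lie} collects the definitions. In Section~\ref{sec:curves} we derive the operator $P$ and treat constrained elastic curves. In Section~\ref{sec:surfaces} we attach the function $\Phi$ to a surface with spherical curvature lines. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and its consequence for surfaces with exactly one spherical family, Corollary~\ref{cor:main}.

\section{Lie sphere geometry}\label{sec:lie}

All maps are smooth and all intervals are open. Let $n\in\{1,2\}$. In Lie's model (see \cite{C2008}), oriented hyperspheres are null lines in $\R^{n+2,2}$, contact elements are null $2$-planes, and $\Ortho(n+2,2)$ acts by Lie sphere transformations. We write $\mathcal Z$ for the manifold of null $2$-planes. Bivectors act as skew-symmetric endomorphisms by
\[ (w_1\wedge w_2)w=(w_1,w)w_2-(w_2,w)w_1 .\]

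A map $f$ from an $n$-manifold to $\mathcal Z$, viewed as a rank $2$ bundle, is a \emph{Legendre map} if the derivatives of its sections lie in $f^\perp$, and no non-zero tangent vector differentiates all of its sections into $f$. The quotient $f^\perp/f$ has rank $n$ and is positive definite, so a vector of $f^\perp$ is spacelike unless it lies in $f$. For $\sigma_1,\sigma_2\in\Gamma f$, the exterior derivative of $(\sigma_1,d\sigma_2)=0$ gives
\begin{equation}\label{eq:sym}
(d_X\sigma_1,d_Y\sigma_2)=(d_Y\sigma_1,d_X\sigma_2).
\end{equation}

\subsection{Lie applicability}
Elements of $f\wedge f^\perp$ annihilate $f$ and map $f^\perp$ into $f$. Thus $\eta\in\Omega^1(f\wedge f^\perp)$ has a \emph{quadratic differential}
\[ \Q^\eta(X,Y)=\tr\bigl(f\to f:\ \rho\mapsto \eta(X)d_Y\rho\bigr). \]
For $\sigma\in\Gamma f$ and $\omega\in\Omega^1(f^\perp)$, the definition gives
\begin{equation}\label{eq:Q}
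\Q^{\sigma\wedge\omega}(X,Y)=-(\omega(X),d_Y\sigma).
\end{equation}
By \eqref{eq:sym} and \eqref{eq:Q}, $\Q^{d\tau}=0$ for every $\tau=\sigma_1\wedge\sigma_2\in\Gamma(\wedge^2f)$. Hence the \emph{gauge transformation} $\eta\mapsto\eta-d\tau$ changes neither $d\eta$ nor $\Q^\eta$.

\begin{definition}[\cite{C2012,P2020}]
For $n=2$, a Legendre map $f$ is \emph{Lie applicable} if some $\eta\in\Omega^1(f\wedge f^\perp)$ satisfies $d\eta=[\eta\wedge\eta]=0$ and $\Q^\eta\neq0$.
\end{definition}

Throughout, $\Q\ne0$ means that $\Q$ does not vanish identically. The quadratic differentials that we construct have no zeros, so our results also hold if one requires this in the definitions.

\subsection{Curves in space forms}
Let $n=1$, and take orthogonal non-zero vectors $\fp,\fq\in\R^{3,2}$ with $\chi:=-(\fp,\fp)=\pm1$. The null vectors $x$ with $(x,\fp)=0$ and $(x,\fq)=-1$ form a $2$-dimensional space form of curvature $\kappa:=-(\fq,\fq)$. It is Riemannian for $\chi=1$ and Lorentzian for $\chi=-1$. A Legendre curve $C$ \emph{projects to a regular curve} $\ff$ in this space form if it has sections $\ff,\ft$ with
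\begin{equation}\label{eq:ft}
(\ff,\fp)=(\ft,\fq)=0,\qquad (\ff,\fq)=(\ft,\fp)=-1,
\end{equation}
and $d\ff$ has no zeros. Let a dot denote differentiation by the arclength of $\ff$. Then $\ff,\ft,\dot\ff,\fp,\fq$ is a basis of $\R^{3,2}$. Taking inner products with it verifies the Frenet equations
\begin{equation}\label{eq:frenet}
\dot\ft=-k\dot\ff,\qquad \ddot\ff=-\kappa\ff+\chi k\ft+\fq-k\fp,
\end{equation}
the first of which defines the curvature $k$. As in \cite{BPP2008,CPS,H2014}, the curve $\ff$ is \emph{constrained elastic} if, for some constants $\lambda,\mu$, it satisfies the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\ddot k+\tfrac{\chi}{2}k^3+(\mu+\kappa)k+\lambda=0 .
\end{equation}

\section{Curves and third order equations}\label{sec:curves}

Let $C:I\to\mathcal Z$ be a Legendre curve in $\R^{3,2}$, with parameter $u$ and ${}'=d/du$. Let $c$ be a \emph{lift of the osculating circle}, that is, a nowhere zero section of $C$ with $c'\in\Gamma C$. In this section we assume that $c$ and $c'$ are everywhere independent. In the terminology of \cite{CPS}, $C$ has \emph{no inflection points}; this will hold automatically for the curvature lines of Section~\ref{sec:surfaces}. Then
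\[ C=\langle c,c'\rangle,\qquad C^\perp=\langle c,c',c''\rangle,\qquad (c'',c'')>0 .\]
To each $w\in\R^{3,2}$ we attach the function $\phi_w:=(c,w)$.

\begin{lemma}\label{lem:full}
\leavevmode
\begin{enumerate}
\item If $\phi_w$ vanishes on a subinterval of $I$, then $w=0$.
\item If $m\in\Gamma C^\perp$ is spacelike, then $m,m',m''$ are everywhere independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $(c,c)=(c',c')=0$ shows that $(c^{(i)},c^{(j)})$ is zero for $i+j<4$ and is $\pm(c'',c'')$ for $i+j=4$. The Gram matrix of $c,\dots,c^{(4)}$ is therefore anti-triangular and invertible. These vectors thus form a basis at each point, which proves (1). In the same way, $(m^{(i)},c^{(j)})$ is zero for $i+j<2$ and is $\pm(m,c'')\neq0$ for $i+j=2$, which proves (2).
\end{proof}

\subsection{Linear conserved quantities}
A \emph{polarisation} of $C$ is a form $\xi\in\Omega^1(C\wedge C^\perp)$ with $\Q^\xi\ne0$, considered up to gauge transformation. A \emph{linear conserved quantity} of $\xi$ is a polynomial $w+t\theta$, with $\theta\in\Gamma C$, that is parallel for $d+t\xi$ for all $t$. Equivalently, $w$ is constant and
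\[ d\theta+\xi w=0 .\]
Replacing $\xi$ by $\xi-d\tau$ replaces $\theta$ by $\theta+\tau w$, so the set of constant terms $w$ is gauge invariant.

\begin{definition}[{\cite[Definition 3.16]{CPS}}]
Let $W_0\le\R^{3,2}$ be $3$-dimensional. The curve $C$ is \emph{constrained elastic with respect to $W_0$} if, for some polarisation, $W_0$ is the set of constant terms of a $3$-dimensional space of linear conserved quantities.
\end{definition}

By choosing a basis of $W_0$, we see that it suffices for each $w\in W_0$ to be the constant term of some linear conserved quantity of the polarisation.

The bundle $C\wedge C^\perp$ has the frame $c\wedge c'$, $c\wedge c''$, $c'\wedge c''$. Since $(b\,c\wedge c')'=b'\,c\wedge c'+b\,c\wedge c''$, a gauge transformation removes the middle component of any $\xi$. We may therefore write, for two functions $a$ and $e$,
\begin{equation}\label{eq:Xi}
\xi=\Xi\,du,\qquad \Xi=a\,c\wedge c'+e\,c'\wedge c'',\qquad \Q^\xi=-e\,(c'',c'')\,du^2,
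\end{equation}
where the last formula comes from \eqref{eq:Q}. For $\theta=\alpha c+\beta c'$ and $\phi=\phi_w$ we have
\[ \theta'+\Xi w=(\alpha'-a\phi')\,c+(\alpha+\beta'+a\phi-e\phi'')\,c'+(\beta+e\phi')\,c'' .\]
The last two coefficients vanish exactly when $\theta$ equals
\begin{equation}\label{eq:theta}
\theta_w:=(2e\phi''+e'\phi'-a\phi)\,c-e\phi'\,c' ,
\end{equation}
and the first coefficient then becomes
\begin{equation}\label{eq:P}
P_{a,e}\,\phi:=2e\phi'''+3e'\phi''+(e''-2a)\phi'-a'\phi .
\end{equation}
This proves the lemma on which the paper rests.

\begin{lemma}\label{lem:P}
Let $w\in\R^{3,2}$ and $\theta\in\Gamma C$. Then $\theta'+\Xi w=0$ if and only if $\theta=\theta_w$ and $P_{a,e}\,\phi_w=0$. In particular, $C$ is constrained elastic with respect to $W_0$ if and only if there are functions $a$ and $e\not\equiv0$ such that $P_{a,e}\,\phi_w=0$ for all $w\in W_0$.
\end{lemma}

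\subsection{Constrained elastic curves}\label{subsec:elastic}
We remain free to choose the lift $c$ and the parameter $u$. This freedom reduces $P_{a,e}$ to $P_{-1,1}=2(\partial_u^3+\partial_u)$.

\begin{proposition}\label{prop:normal}
$C$ is constrained elastic with respect to $W_0$ if and only if, for a suitable lift $c$ and parameter $u$,
\begin{equation}\label{eq:normal}
\{\phi_w: w\in W_0\}=\langle 1,\cos u,\sin u\rangle .
\end{equation}
\end{proposition}
\begin{proof}
If \eqref{eq:normal} holds, apply Lemma~\ref{lem:P} with $a=-1$ and $e=1$.

Conversely, let $a,e$ be as in Lemma~\ref{lem:P}. We first check that $e$ has no zeros. The quadratic form
\[ w\mapsto(\theta_w,w)=e\,(2\phi\phi''-\phi'^2)+\phi\,(e'\phi'-a\phi),\qquad \phi=\phi_w, \]
on $W_0$ does not depend on $u$, because $(\theta_w',w)=-(\Xi w,w)=0$. At a point where $e\ne0$, the values $\phi,\phi',\phi''$ are linear coordinates on $W_0$, by uniqueness for $P_{a,e}\phi=0$ and Lemma~\ref{lem:full}(1). In these coordinates the form has determinant $e^3$, so its rank is $3$. At a zero of $e$ it would be a product of two linear forms, which is impossible.

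Changing the sign of $\xi$ if necessary, we have $e>0$. By the formula for $\Q^\xi$ in \eqref{eq:Xi}, passing to the lift $\sqrt e\,c$ makes $e=1$. The equation is now
\[ 2\phi'''=2a\phi'+a'\phi .\]
If $y$ and $z$ are any solutions of $4y''=ay$, then $\phi=yz$ satisfies $\phi''=\frac a2\phi+2y'z'$, and one more differentiation gives the equation above. Taking $y,z$ independent and comparing dimensions, we get $\{\phi_w:w\in W_0\}=\langle y^2,yz,z^2\rangle$. The Wronskian of $y$ and $z$ has no zeros, so $(y,z)=r(\sin\frac\vartheta2,\cos\frac\vartheta2)$ with $r>0$ and $\vartheta'\neq0$. The lift $c/r^2$ and the parameter $\vartheta$ give \eqref{eq:normal}.
\end{proof}

To relate this to \eqref{eq:EL}, suppose that $C$ projects to a regular curve $\ff$. Let $\fr$ be a constant vector, and put $\lambda=(\fr,\fq)$ and $\mu=-(\fr,\fp)$. By \eqref{eq:frenet}, the functions $g=(\ff,\fr)$ and $h=(\ft,\fr)$ solve the linear system
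\begin{equation}\label{eq:gh}
\dot h=-k\dot g,\qquad \ddot g=-\kappa g+\chi kh+\lambda+\mu k .
\end{equation}
Substitution shows that \emph{the pair $(g,h)=(-k,\frac12k^2)$ solves \eqref{eq:gh} if and only if \eqref{eq:EL} holds}. This observation gives both halves of the next theorem, which is \cite[Theorem 3.15]{CPS} for curves without inflection points.

\begin{theorem}\label{thm:elastic}
If $C$ is constrained elastic with respect to $W_0$, then there are $\fp,\fq\in W_0$ such that, away from the isolated points where $C\perp\fp$, the curve $C$ projects to a regular curve satisfying \eqref{eq:EL}.

Conversely, if $C$ projects to a regular curve satisfying \eqref{eq:EL}, then $C$ is constrained elastic with respect to a space $W_0$ that contains $\fp$ and $\fq$.
\end{theorem}
\begin{proof}
Assume \eqref{eq:normal}, and translate $u$ so that $0\in I$. With $y=\sin\frac u2$ and $z=\cos\frac u2$, define $\fp,\fq,\fr\in W_0$ by
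\[ \phi_\fp=-y^2,\qquad \phi_\fq=-yz,\qquad \phi_\fr=-\tfrac12z^2 .\]
At $u=0$, the vector $\fp$ is orthogonal to $c$ and $c'$ but not to $c''$. It therefore lies in $C(0)^\perp\setminus C(0)$ and is spacelike. Multiplying $y$ by a constant, and then adding a constant multiple of $y$ to $z$, we arrange that $(\fp,\fp)=1$ and $(\fp,\fq)=0$.

The points where $C\perp\fp$ are the zeros of $y$. Elsewhere, put $k:=z/y$ and $\hat c:=c/y^2$. Then $k'\ne0$ and
\begin{equation}\label{eq:k}
(\hat c,\fp)=-1,\qquad(\hat c,\fq)=-k,\qquad(\hat c,\fr)=-\tfrac12k^2 .
\end{equation}
Define sections of $C$ by $\ff:=d\hat c/dk$ and $\ft:=\hat c-k\ff$. Differentiating \eqref{eq:k} with respect to $k$ gives \eqref{eq:ft}, together with $(\ff,\fr)=-k$ and $(\ft,\fr)=\frac12k^2$. Moreover $d\ff/dk\notin C$ and $d\ft=-k\,d\ff$, so $\ff$ is a regular curve with curvature $k$. Thus $(-k,\frac12k^2)$ solves \eqref{eq:gh}, and \eqref{eq:EL} holds.

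Conversely, assume \eqref{eq:EL}. We may take $c=\ft+k\ff$. Then $\dot c=\dot k\ff$, so $\dot k\neq0$. Define a constant vector $\fr$ by requiring that, at one point, its inner products with $\ff,\dot\ff,\ft,\fq,\fp$ are $-k,-\dot k,\frac12k^2,\lambda,-\mu$. By uniqueness for \eqref{eq:gh}, we have $(\ff,\fr)=-k$ and $(\ft,\fr)=\frac12k^2$ everywhere. Hence $\phi_\fp,\phi_\fq,\phi_\fr$ are $-1,-k,-\frac12k^2$. With $k$ as the parameter, these are annihilated by $P_{0,1}=2\partial_k^3$, and Lemma~\ref{lem:P} applies to $W_0=\langle\fp,\fq,\fr\rangle$.
\end{proof}

\begin{remark}
Where $C\perp\fp$, no section $\ft$ satisfies \eqref{eq:ft}, so the projection is undefined. The vector $\fp$ chosen in \cite[Lemma 3.11]{CPS} has such points as well. Since the origin of $u$ was arbitrary, they can be moved off any given point of $I$.
\end{remark}

\section{Surfaces with spherical curvature lines}\label{sec:surfaces}

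From now on, $f:I_1\times I_2\to\mathcal Z$ is a Legendre map in $\R^{4,2}$ that is \emph{umbilic-free} and parametrised by curvature line coordinates $(u,v)$. This means that $f=\langle\sigma_1,\sigma_2\rangle$, where the lifts $\sigma_i$ of the curvature spheres satisfy $\sigma_{1,u},\sigma_{2,v}\in\Gamma f$. By the Legendre condition, $\sigma_{1,v}$ and $\sigma_{2,u}$ lie nowhere in $f$. We also assume that $f$ is \emph{regular}: both curvature spheres immerse, that is, $\sigma_{1,u}\notin\langle\sigma_1\rangle$ and $\sigma_{2,v}\notin\langle\sigma_2\rangle$ at every point. A prime continues to denote $\partial/\partial u$.

The $u$-lines are \emph{spherical} if there is a spacelike vector $l=l(v)$ with $l(v)\perp f(u,v)$ for all $u,v$. The definition for the $v$-lines is analogous.

\begin{remark}
This is the Lie geometric form of the usual notion, in which the spheres are required to meet the surface transversally (cf.\ \cite{B1929}, \cite[Theorem 4.3]{CPS}). Indeed, project to a Riemannian space form, with $(\fp,\fp)=-1$ and $\ff,\ft$ as in \eqref{eq:ft}, and suppose that $\ff$ immerses. Given $l$, each $u$-line of $\ff$ lies on the sphere represented by $l+(l,\fp)\fp$. Conversely, let a curvature line lie on the sphere represented by a unit vector $S\perp\fp$. By Rodrigues' equation, $(S,\ft)=\cos\omega$ is constant along the line, where $\omega$ is the angle of intersection. Then $S+\cos\omega\,\fp$ is orthogonal to $f$ and has squared length $\sin^2\omega$.
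\end{remark}

\subsection{The evolution map}
Suppose that the $u$-lines are spherical, and normalise $(l,l)=1$. Fix $v_0\in I_2$ and write
\[ L=\langle l\rangle,\qquad L_0=L(v_0),\qquad V=L_0^\perp\cong\R^{3,2}. \]
Define $F:I_2\to\Ortho(4,2)$ by
\[ F_v=(l\wedge l_v)F,\qquad F(v_0)=\mathrm{id}. \]
Its inverse $A=F^{-1}$ is the \emph{spherical evolution map} of \cite[Definition 4.7]{CPS}. Since $(l\wedge l_v)l=l_v$, we have $F\,l(v_0)=l$. Hence $\nu:=F^{-1}l_v$ is a curve in $V$, and
\begin{equation}\label{eq:Fw}
(Fw)_v=-(\nu,w)\,l\qquad\text{for all } w\in V.
\end{equation}

Let $N\le V$ be the linear span of $\nu(I_2)$. For $w\in V$, equation \eqref{eq:Fw} shows that $w\perp N$ if and only if $Fw\equiv w$. This in turn holds if and only if $w\perp l(v)$ for all $v$: in one direction because $Fw\perp l$, and in the other because then $(l\wedge l_v)w=0$. Taking orthogonal complements, we find that
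\begin{equation}\label{eq:span}
\operatorname{span}\,l(I_2)=L_0\oplus_\perp N .
\end{equation}

Next, $l$ is orthogonal to $\sigma_{2,u}$, since $l'=0$, and so is $\sigma_{1,v}$, by \eqref{eq:sym}. As $f^\perp/f$ has rank $2$, every $\rho\in\Gamma f$ satisfies $\rho_v\in f\oplus L$. The $L$-component of $\rho_v$ is $(\rho_v,l)l=(l\wedge l_v)\rho$, so $(F^{-1}\rho)_v\in F^{-1}f$. Thus $F^{-1}f$ does not depend on $v$, and we recover the representation of \cite[Theorem 4.8]{CPS}:
\[ f(u,v)=F(v)\,C(u),\qquad C:=f(\cdot,v_0). \]
Here $C$ is a Legendre curve in $V$, and $c:=\sigma_1(\cdot,v_0)$ is a lift of its osculating circle. By the regularity of $f$, the curve $C$ has no inflection points, so Section~\ref{sec:curves} applies to it.

\subsection{The function $\Phi$ and the second family}
Put
\[ \sigma:=Fc,\qquad \Phi(u,v):=(c(u),\nu(v))=\phi_{\nu(v)}(u). \]
Then $f=\langle\sigma,\sigma'\rangle$ and $f^\perp=f\oplus\langle\sigma''\rangle\oplus\langle l\rangle$, with $\sigma''\perp l$. By \eqref{eq:Fw},
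\begin{equation}\label{eq:structure}
\sigma_v=-\Phi\,l,\qquad\sigma'_v=-\Phi'\,l,\qquad\sigma''_v=-\Phi''\,l .
\end{equation}
The first curvature sphere is $\langle\sigma\rangle$, so $\sigma_v\notin f$ and $\Phi$ has no zeros. The second is spanned by $\sigma'-(\Phi'/\Phi)\sigma$, whose $v$-derivative is $-(\Phi'/\Phi)_v\,\sigma$. Regularity therefore gives
\begin{equation}\label{eq:wronski}
\Phi\Phi'_v-\Phi'\Phi_v\neq0\quad\text{everywhere}.
\end{equation}
The left hand side is the Wronskian of $\phi_\nu$ and $\phi_{\nu_v}$. Since $\nu,\nu_v\in N$, it follows that $\dim N\ge2$.

\begin{lemma}\label{lem:second}
The $v$-lines are spherical if and only if $\dim N=2$.
\end{lemma}
\begin{proof}
Let $m(u)$ be spacelike and orthogonal to $f$. Then $0=(m,\sigma)_v=-\Phi\,(m,l)$. By \eqref{eq:span}, $m$ takes values in the orthogonal complement of $N$ in $V$. Also $m\perp C$, so by Lemma~\ref{lem:full}(2) this complement has dimension at least $3$. Hence $\dim N=2$.

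Conversely, if $\dim N=2$, then \eqref{eq:wronski} says that $C(u)$ and $N$ are non-degenerately paired. There is thus a unique $m(u)\in c''(u)+C(u)$ orthogonal to $N$. This vector is spacelike and orthogonal to $C(u)$, and $F$ fixes it. Hence $m=Fm\perp FC=f$.
\end{proof}

\section{Lie applicable surfaces with spherical curvature lines}\label{sec:main}

We keep the notation and hypotheses of Section~\ref{sec:surfaces}.

\subsection{Reduction to the third order equation}
Let $\eta=\eta_1\,du+\eta_2\,dv\in\Omega^1(f\wedge f^\perp)$ be closed, so that $\eta_{1,v}=\eta_{2,u}$. For $\rho\in\Gamma f$, differentiating $\eta_1\rho=\eta_2\rho=0$ gives $\eta_1\rho_v=\eta_2\rho_u$. Taking $\rho=\sigma$ and then $\rho=\sigma'$, and using \eqref{eq:structure}, we obtain
\[ \eta_1l=0,\qquad\eta_2\sigma''=0 .\]
Thus $\eta_1$ has no component in $f\wedge l$, and $\eta_2$ has none in $f\wedge\sigma''$. As in Section~\ref{sec:curves}, a gauge transformation also removes the $\sigma\wedge\sigma''$ component of $\eta_1$. So every closed form is gauge equivalent to one with
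\begin{equation}\label{eq:eta}
\eta_1=a\,\sigma\wedge\sigma'+e\,\sigma'\wedge\sigma'',\qquad \eta_2=b\,\sigma\wedge\sigma'+l\wedge F\theta,
\end{equation}
where $a,b,e$ are functions of $(u,v)$ and $\theta(u,v)\in C(u)$.

Now consider any form of the shape \eqref{eq:eta}, and define $\Xi$ by \eqref{eq:Xi}. From \eqref{eq:Fw} we have $(Fw_1\wedge Fw_2)_v=-l\wedge F\bigl((w_1\wedge w_2)\nu\bigr)$ for $w_1,w_2\in V$, and therefore
\[ \eta_{2,u}-\eta_{1,v}=(b'-a_v)\,\sigma\wedge\sigma'+b\,\sigma\wedge\sigma''-e_v\,\sigma'\wedge\sigma''+l\wedge F(\theta'+\Xi\nu). \]
The vectors $\sigma,\sigma',\sigma''$ are independent in $l^\perp$, so the sum vanishes only if each of the four terms does. By Lemma~\ref{lem:P}, the form \eqref{eq:eta} is closed if and only if
\begin{equation}\label{eq:closed}
b=0,\qquad a_v=e_v=0,\qquad\theta=\theta_\nu,\qquad P_{a,e}\,\Phi=0 .
\end{equation}
We obtain the following scalar version of \cite[Proposition 6.2]{CPS}.

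\begin{proposition}\label{prop:applicable}
$f$ is Lie applicable if and only if $P_{a,e}\,\Phi=0$ for some functions $a$ and $e\not\equiv0$ of $u$ alone.
\end{proposition}
\begin{proof}
If $f$ is Lie applicable, we may assume that $\eta$ satisfies \eqref{eq:eta} and \eqref{eq:closed}. Suppose that $e\equiv0$. Then both $\Phi$ and $\Phi_v$ solve $2a\phi'+a'\phi=0$, so $a\equiv0$ by \eqref{eq:wronski}. By \eqref{eq:theta} we get $\eta=0$, contrary to $\Q^\eta\ne0$.

Conversely, given $a$ and $e$, define $\eta$ by \eqref{eq:eta} with $b=0$ and $\theta=\theta_\nu$. It is closed by \eqref{eq:closed}. Since $\langle\sigma,\sigma',\sigma''\rangle\perp\langle\sigma,\sigma',l\rangle$, we have $\eta_1\eta_2=\eta_2\eta_1=0$, so $[\eta\wedge\eta]=0$. Finally, \eqref{eq:Q} gives $\Q^\eta(\partial_u,\partial_u)=-e\,(c'',c'')\not\equiv0$.
\end{proof}

\subsection{The characterisation}
In the next theorem, the equivalence of (1) and (2) is \cite[Theorem 6.3]{CPS}. The normal form (3) is a by-product of our proof.

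\begin{theorem}\label{thm:main}
Let $f=A^{-1}C:I_1\times I_2\to\mathcal Z$ be a regular umbilic-free Legendre map with spherical $u$-lines, with $A$, $L$, $L_0$ and $C$ as in Section~\ref{sec:surfaces}. The following are equivalent.
\begin{enumerate}
\item $f$ is Lie applicable.
\item Either the $v$-lines are spherical too, or there is a $3$-dimensional subspace $W_0\le L_0^\perp$ such that $L\le L_0\oplus_\perp W_0$ and $C$ is constrained elastic with respect to $W_0$.
\item For a suitable lift $c$ and parameter $u$,
\[ \Phi(u,v)=\alpha_0(v)+\alpha_1(v)\cos u+\alpha_2(v)\sin u .\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). By Proposition~\ref{prop:applicable} and linearity, $P_{a,e}\,\phi_w=0$ for all $w\in N$. On an interval where $e\ne0$ this equation has a $3$-dimensional solution space, so $\dim N\le3$ by Lemma~\ref{lem:full}(1). If $\dim N=2$, the $v$-lines are spherical by Lemma~\ref{lem:second}. If $\dim N=3$, then $W_0=N$ has the required properties by \eqref{eq:span} and Lemma~\ref{lem:P}.

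(2)$\Rightarrow$(3). If the $v$-lines are spherical, then $N$ has a basis $w_1,w_2$, by Lemma~\ref{lem:second}. By \eqref{eq:wronski}, $(\phi_{w_1},\phi_{w_2})=r(\cos\vartheta,\sin\vartheta)$ with $r>0$ and $\vartheta'\ne0$. The lift $c/r$ and the parameter $\vartheta$ give (3) with $\alpha_0=0$. In the other case, $N\le W_0$ by \eqref{eq:span}, and (3) follows from Proposition~\ref{prop:normal}.

(3)$\Rightarrow$(1). Apply Proposition~\ref{prop:applicable} with $a=-1$ and $e=1$.
\end{proof}

The $u$-lines of $f$ are the curves $A^{-1}(v)C$. Theorems~\ref{thm:main} and~\ref{thm:elastic} therefore give \cite[Theorem 6.4]{CPS}.

\begin{corollary}\label{cor:main}
Let $f$ be regular, umbilic-free and Lie applicable, with exactly one spherical family of curvature lines. Then each curve of that family is the image, under a Lie sphere transformation, of one Legendre curve $C$, whose projection to a suitable $2$-dimensional space form is a constrained elastic curve.
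\end{corollary}

\section{Final remarks}

We end with two observations on the geometry behind the proof.
\begin{enumerate}
\item The functions $\phi_w$, $w\in N$, are homogeneous coordinates of a curve in $\mathbb P(N^*)$, namely the projection of the curve of osculating circles from $N^\perp$. For a Lie applicable surface, Theorem~\ref{thm:main}(3) shows that this curve runs along a line if both families are spherical, and along a conic otherwise. By \eqref{eq:k}, the curvature of the elastic curve is a rational parameter on the conic.

\item The proof of Theorem~\ref{thm:elastic} works for any $y\in\langle\sin\frac u2,\cos\frac u2\rangle$ for which $\fp$ is not null, with $(\fp,\fp)$ normalised to $\pm1$. Now $(\fp,\fp)$ is a quartic form in $y$, and that proof shows it to be non-zero. So all but at most four of the lines $\langle y\rangle$ determine a space form in which $C$ is constrained elastic. This space form is Riemannian where the quartic is negative and Lorentzian where it is positive.
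\end{enumerate}

\end{document}
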